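\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\vpi}{\varpi}
\newcommand{\wh}{\widehat}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Flag}{\mathrm{Flag}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
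\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of the lifting theorem for odd Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Patrikis proved that an odd irreducible mod $p$ Galois representation of a totally real field, valued in a reductive group, has a geometric Witt vector lift, provided $p$ is large and certain local and multiplicity hypotheses hold. We give a short proof. The global argument consists of one use of the pigeonhole principle and one comparison of the orders of two finite groups. It needs no multiplicity hypothesis and no extension of the coefficient ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be the ring of integers of a finite extension $E/\Q_p$, with uniformizer $\vpi$ and residue field $k$. Let $G/\cO$ be a smooth group scheme with $G^0$ split reductive and $\pi_0(G)$ finite \'etale of order prime to $p$. A representation of the absolute Galois group $\Gamma_F$ of a number field is \emph{geometric} if it is unramified almost everywhere and de Rham above $p$.

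\begin{question}
Which continuous homomorphisms $\br\colon\Gamma_F\to G(k)$ are reductions of geometric homomorphisms $\Gamma_F\to G(\cO)$?
\end{question}

Ramakrishna \cite{Ram} treated most odd irreducible two-dimensional $\br$ over $\Q$, by adding primes of ramification until a dual Selmer group vanishes (see also \cite{Tay}). Hamblen and Ramakrishna \cite{HR} reached reducible $\br$. They used primes at which $\br$ is trivial, together with the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}. Fakhruddin, Khare and Patrikis \cite{FKP18} carried these ideas over to general $G$, under the following condition at infinity.

\begin{defn}
Let $F$ be totally real. Then $\br$ is \emph{odd} if every complex conjugation fixes a subspace of $\Lie(G^{\der})_k$ of dimension exactly $\dim\Flag_G$. Here $G^{\der}$ and $\Flag_G$ are the derived group and the flag variety of $G^0$.
\end{defn}

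Our aim is a short proof of their main theorem, in the following form. Let $F$ be totally real, let $S$ be a finite set of finite places containing those above $p$, and let $\br\colon\Gamma_{F,S}\to G(k)$ be continuous. Let $\tF$ be the fixed field of $\br^{-1}(G^0(k))$, let $Z^0$ be the connected centre of $G^0$, and let $\Gamma_v$ be a decomposition group at $v$.

\begin{thm}\label{main}
Let $\cO=W(k)$ and $p\gg_{G,F}0$. Assume the following.
\begin{enumerate}
\item $\br$ is odd.
\item $\br|_{\Gamma_{\tF(\zeta_p)}}$ is absolutely irreducible.
\item For $v\mid p$ we have $\zeta_p\notin F_v$, and one of these holds:
\begin{itemize}
\item $\br|_{\Gamma_v}$ is trivial;
\item $\br(\Gamma_v)\subset B(k)$ for a Borel subgroup $B\subset G^0$, and $H^0(\Gamma_v,(\Lie G/\Lie B)_k(1))=0$;
\item $G^0$ is a product of groups $\mathrm{GL}_s$, $\mathrm{GSp}_s$, $\mathrm{GO}_s^0$, and each component of $\br|_{\Gamma_v}$ is Fontaine--Laffaille with distinct weights, in an interval of length $<p-1$ for $\mathrm{GL}_s$ and $<(p-1)/2$ otherwise.
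\end{itemize}
\item For $v\in S$ prime to $p$, the homomorphism $\br|_{\Gamma_v}\bmod Z^0$ lifts to $(G/Z^0)(\cO)$.
\end{enumerate}
Then $\br$ has a geometric lift $\Gamma_F\to G(\cO)$ whose image contains $\ker(G^{\der}(\cO)\to G(k))$.
\end{thm}

\begin{rmk}
This contains \cite[Theorems 1.3 and 7.3]{FKP18}. Those results assume a formally smooth deformation condition at each $v\in S$ prime to $p$, which implies (4). They also have a multiplicity hypothesis, a hypothesis on $\mu_{p^2}$, and the condition (REG) in the ordinary case. We need none of these three.
\end{rmk}

Hypothesis (2) is used only to show that $\zeta_p$ does not lie in the field $K$ cut out by the action of $\Gamma_F$ on $\Lie(G^{\der})_k$. Hypothesis (3) is used only to produce one lift at each $v\mid p$. The underlying result is this.

\begin{thm}\label{general}
Let $\cO$ be arbitrary and $p\gg_G0$. Assume (1), (4) and $\zeta_p\notin K$. Let $\mu\colon\Gamma_{F,S}\to(G/G^{\der})(\cO)$ lift $\br\bmod G^{\der}$. Assume that for each $v\mid p$ the restriction $\br|_{\Gamma_v}$ has a potentially crystalline lift $\rho_v\colon\Gamma_v\to G(\cO)$ with regular Hodge--Tate cocharacters and with $\rho_v\bmod G^{\der}=\mu|_{\Gamma_v}$. Then the conclusion of Theorem \ref{main} holds.
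\end{thm}

The closest earlier work is \cite{FKP21}, where the same authors removed the multiplicity hypothesis, and \cite{FKP22}, where they simplified the argument and treated many reducible $\br$. Nikoloski and Patrikis \cite{NP} extend these results to mod $p^n$ representations. We keep the plan of \cite{FKP21}: lift modulo a large power $\vpi^N$, add primes until a dual Selmer group mod $\vpi^m$ has zero reduction mod $\vpi$, and conclude by successive approximation. We also take from that paper the idea of linearizing local conditions as in Lemma \ref{linear}, and the use of the cohomology of $p$-adic Lie groups. Luo \cite{Luo} follows a similar plan to construct finitely ramified, not necessarily geometric, lifts of all $\mathrm{GL}_n$-valued $\br$ after extending coefficients. Like him, we prescribe Frobenius elements in a joint image. The simplification comes from three changes.

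\begin{itemize}
\item \emph{Doubling.} Any local classes, at any number of places, can be interpolated using a \emph{fixed} number of new primes with prescribed inertia (Lemma \ref{interp}). Doubling then follows from the pigeonhole principle, in the sequential form that Neukirch used for solvable embedding problems (\cite{Neu}, \cite[\S9.2]{NSW}). The linear disjointness results, auxiliary dual cocycles and densities of tuples of primes in \cite{FKP18,FKP21,FKP22} disappear.
\item \emph{Selmer groups.} We do not try to annihilate a Selmer group, relative or otherwise. Ramakrishna's step needs just one Selmer class that is not inflated from the image of the representation. The inflated classes are few, so counting supplies one (Proposition \ref{kill}).
\item \emph{Local conditions.} All auxiliary primes carry one of finitely many compact $p$-adic manifolds of lifts. Compactness gives the uniformity previously obtained by computing extra cocycles.
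\end{itemize}

No result of the papers just discussed is assumed. The main outside inputs are Poitou--Tate duality, the smoothness of potentially crystalline lifting spaces in characteristic zero, and, to verify the hypotheses of Theorem \ref{general}, the Larsen--Pink theorem and the Fontaine--Laffaille functor.

\subsection{Notation and conventions}
Throughout, $p$ is odd and large in terms of $G$, and homomorphisms and cocycles are continuous. Put $\Gamma=\Gamma_F$ and $J_S=\ker(\Gamma\to\Gamma_{F,S})$. Let $I_v\subset\Gamma_v$ be inertia, and let $\kappa$ be the cyclotomic character, of Hodge--Tate weight $1$. For a finite $p$-primary module $M$ put $M^*=\Hom(M,\mu_{p^\infty})$. We fix a group isomorphism $\mu_{p^\infty}\cong\Q_p/\Z_p$.

Put $\fg=\Lie G$, $\bg=\fg/\vpi$, $\wh G_n=\ker(G(\cO)\to G(\cO/\vpi^n))$ and $\wh G=\wh G_1$. For $n\ge m$ we write the isomorphism $\fg/\vpi^m\cong\wh G_n/\wh G_{n+m}$ as $X\mapsto1+\vpi^nX$. If $\rho$ is a representation mod $\vpi^{n+m}$, those congruent to it mod $\vpi^n$ are the $(1+\vpi^nc)\rho$, where $c$ is a cocycle in $\fg/\vpi^m$ for the adjoint action. Coboundaries correspond to conjugation by $\wh G_n$.

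\section{Deformation theory preliminaries}

\subsection{Galois cohomology}
Let $M$ be a finite $p$-primary $\Gamma$-module. For each finite $v$ let $L_v\subset H^1(\Gamma_v,M)$ be a subgroup, equal to the unramified subgroup for almost all $v$. Let $\Sel\subset H^1(\Gamma,M)$ and $\Sel^*\subset H^1(\Gamma,M^*)$ be the finite groups cut out by the $L_v$ and by their annihilators under the local pairings $\langle\ ,\ \rangle_v$. We use the following forms of global duality \cite[8.6.7, 8.6.10, 8.7.9]{NSW}. The everywhere locally trivial subgroups of $H^2(\Gamma,M)$ and $H^1(\Gamma,M^*)$ are dual. The local pairings of two global classes sum to zero, and the resulting complex
\begin{equation}\label{PT}
H^1(\Gamma,M)\to\bigoplus_vH^1(\Gamma_v,M)/L_v\to\Hom(\Sel^*,\Q_p/\Z_p)
\end{equation}
is exact. Finally,
\begin{equation}\label{GW}
\frac{|\Sel|}{|\Sel^*|}=\frac{|M^\Gamma|}{|(M^*)^\Gamma|}\prod_{v\nmid\infty}\frac{|L_v|}{|M^{\Gamma_v}|}\prod_{v\mid\infty}\frac1{|M^{\Gamma_v}|}.
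\end{equation}

\begin{lemma}\label{sah}
Assume $\zeta_p\notin K$. Let $\Omega$ be a finite $p$-extension of $K$, Galois over $F$, and let $M$ be a finite $p$-primary $\Gal(\Omega/F)$-module. Then $(M^*)^\Gamma=0$, and the restriction maps
\[
H^1(\Gamma,M^*)\to\Hom(\Gamma_{\Omega(\mu_{p^\infty})},M^*),\qquad H^2(\Gamma,M)\to\prod_vH^2(\Gamma_v,M)
\]
are injective.
\end{lemma}

\begin{proof}
Since $[K(\zeta_p):K]$ is prime to $p$, we have $\zeta_p\notin\Omega$. Choose $z\in\Gal(\Omega(\mu_{p^\infty})/\Omega)$ with $\kappa(z)\not\equiv1\bmod p$. It is central in $\Gal(\Omega(\mu_{p^\infty})/F)$ and acts on $M^*$ by $\kappa(z)$. So the unit $\kappa(z)-1$ kills all cohomology of this group with coefficients in $M^*$. Inflation--restriction gives the first two assertions. By \v Cebotarev, a locally trivial class in $H^1(\Gamma,M^*)$ therefore vanishes, and duality gives the third.
\end{proof}

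\subsection{Smooth families}
Let $\Delta$ be a topologically finitely generated profinite group with a homomorphism to $G(k)$. The groups $\Gamma_v$ are examples \cite[7.4.1]{NSW}.

\begin{defn}
A \emph{smooth family of dimension $d$} is a nonempty set $\cD$ of lifts $\Delta\to G(\cO)$, stable under conjugation by $\wh G$, which evaluation at some $r$ generators of $\Delta$ identifies with a compact $E$-analytic submanifold of $G(\cO)^r$ of pure dimension $d$.
\end{defn}

Right translation identifies the tangent space $T_\rho\cD$ with a subspace of $\fg_E^r$.

\begin{lemma}\label{linear}
Let $\cD$ be such a family and let $m\ge1$. For $\rho\in\cD$ put $Z_\rho=(T_\rho\cD\cap\fg^r)/\vpi^m$, a free $\cO/\vpi^m$-module of rank $d$. Then $Z_\rho$ is a submodule of $Z^1(\Delta,\fg/\vpi^m)$ containing the coboundaries. For all large $n_0\ge m$, uniformly in $\rho$:
\begin{enumerate}
\item $Z_\rho$ depends only on $\rho\bmod\vpi^{n_0}$;
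\item for $n\ge n_0$, the representation $(1+\vpi^nc)\rho\bmod\vpi^{n+m}$ is the reduction of a member of $\cD$ if and only if $c\in Z_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose formal group coordinates $e\colon\vpi\fg\to\wh G$. For $y\in\vpi^m\fg$ we have $e(\vpi^nc)e(y)\equiv e(y+\vpi^nc)\bmod\vpi^{n+m}$. Near $\rho_0\in\cD$ use the chart $y\mapsto e(y)\rho_0$ of $G(\cO)^r$, and write $\fg^r=\Lambda\oplus\Lambda'$ with $\Lambda=T_{\rho_0}\cD\cap\fg^r$. On a small ball $\vpi^a\fg^r$, with $a\ge m$, the set $\cD$ is the graph of an analytic map $f\colon\vpi^a\Lambda\to\vpi^a\Lambda'$ with zero derivative at $0$. Increasing $a$, we get $|f(x)-f(x')|\le|\vpi|^m|x-x'|$.

So if $y\in\cD$ lies in this ball and $n\ge a$, the points of $\cD$ congruent to $y$ mod $\vpi^n$ reduce mod $\vpi^{n+m}$ to exactly $y+\vpi^n\Lambda$. Thus (2) holds throughout the ball with $Z_{\rho_0}$ in place of $Z_\rho$. Comparison with a ball centred at $\rho$, for large $n$, gives $Z_\rho=Z_{\rho_0}$. Finitely many balls cover $\cD$, which proves (1) and (2). The same description shows that $Z_\rho$ consists of cocycles. It contains the coboundaries because $\cD$ is $\wh G$-stable.
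\end{proof}

\section{Local deformation theory}

\subsection{Trivial primes}\label{trivial}
In this subsection and in \S\S\ref{doubling}--\ref{aux} we make the following assumption. The general case is reduced to it in \S\ref{completion}.

\begin{assumption}\label{adjoint}
$G=\Aut(H)$ for a nontrivial split adjoint group $H=G^0$, the image of $\br$ permutes the simple factors of $H$ transitively, and $\zeta_p\notin K$.
\end{assumption}

In this case $\Gamma_K=\ker\br$. Fix a split maximal torus $T\subset H$, a system of simple roots, and a simple root $\alpha$. Write $u_\beta$ for the root homomorphisms and $X_\beta=du_\beta(1)$. Let $\eta$ be the cocharacter pairing to $1$ with every simple root. Let $\lambda\colon\fg\to\cO$ be the surjection equal to $d\alpha$ on $\Lie T$ and to zero on all root spaces. For $g\in G(\cO)$ put
\[
X_g=\Ad(g)X_\alpha,\qquad\lambda_g=\lambda\circ\Ad(g)^{-1}.
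\]

\begin{defn}
Let $q\in1+p\Z_p$, $q\ne1$. A \emph{trivial prime of type $q$} is a prime $v\notin S$ that splits completely in $K$ and satisfies $\kappa(\Gamma_v)=q^{\Z_p}$, together with an element $\sigma_v\in\Gamma_v$ such that $\kappa(\sigma_v)=q$.
\end{defn}

Let $\tau_v\in I_v$ generate the pro-$p$ quotient of $I_v$. Then $\sigma_v$ and $\tau_v$ identify the maximal pro-$p$ quotient of $\Gamma_v$ with the pro-$p$ group
\[
P_q=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle,
\]
which does not depend on $v$. By local duality we can normalize $\tau_v$ so that
\begin{equation}\label{pairing}
\langle\phi,\psi\rangle_v=\langle\phi(\tau_v),\psi(\sigma_v)\rangle
\end{equation}
whenever $\Gamma_v$ acts trivially on $M$ and $M^*$ and $\psi$ is unramified.

We use \v Cebotarev's theorem in this form: \emph{if $\gamma\in\Gamma_K$ and $\kappa(\gamma)=q$, then outside any finite set there are trivial primes $v$ of type $q$ with $\sigma_v$ arbitrarily close to $\gamma$}, for a suitable choice of decomposition group. Indeed, a Frobenius element close to $\gamma$ has cyclotomic character $q^a$ with $a\in\Z_p$ close to $1$. Raise it to the power in $\wh\Z$ that is $a^{-1}$ at $p$ and $1$ elsewhere.

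The element $\eta(q)$ is regular in $H_E$. Choose a compact open neighbourhood $V$ of it in $\{t\in\wh T:\alpha(t)=q\}$ consisting of regular elements. Let $\cD_q$ be the set of $\wh G$-conjugates of the homomorphisms
\[
P_q\to\wh G,\qquad(\sigma,\tau)\mapsto(t,u_\alpha(x)),\qquad t\in V,\ x\in\vpi\cO.
\]

\begin{lemma}\label{steinberg}
$\cD_q$ is a smooth family of dimension $\dim G$, with finitely many $G(\cO)$-conjugates. The tangent space of $g\cD_qg^{-1}$ at $(g\eta(q)g^{-1},1)$ is $(\ker\lambda_g)_E\oplus EX_g$.
\end{lemma}

\begin{proof}
Consider the conjugation map $\wh G\times^{\wh T}(V\times\vpi\cO)\to\wh G^2$. An element of $\wh G$ conjugating one point of $V$ to another normalizes $T$, and so lies in $\wh T$. Thus the map is injective. It is an immersion because $1-\Ad(t)$ is invertible on $(\fg/\Lie T)_E$. Its source is compact, of dimension $(\dim G-\dim T)+(\dim T-1)+1$. At $(\eta(q),1)$ these three terms contribute the root spaces and $\ker d\alpha$ in the first coordinate, and $EX_\alpha$ in the second. Finally, $g\cD_qg^{-1}$ depends only on $g\bmod\vpi$.
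\end{proof}

\begin{lemma}\label{position}
The vectors $X_g$ span $\bg$ over $\Fp$. If $W\subset\bg$ and $W'\subset\bg^*$ are nonzero $\Gamma$-stable subgroups, then some $g$ satisfies both $\lambda_g(W)\ne0$ and $\langle X_g,W'\rangle\ne0$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the simple factor of $\bg$ containing $X_\alpha$. An $H(k)$-stable $k$-subspace of $\mathfrak s$ is stable under every $\ad X_\beta=\log\Ad u_\beta(1)$, so it is an ideal. Hence $\mathfrak s$ is irreducible. Also $\eta(k^\times)$ moves $X_\alpha$ through all of $k^\times X_\alpha$. So as $g$ runs over $H(k)$, the $X_g$ span $\mathfrak s$ over $\Fp$, and the $\lambda_g$ span its dual over $k$. Transitivity now gives the first claim. It also gives $A\in W$, $A'\in W'$ and $g_1,g_2\in H(k)$ with $\lambda_{g_1}(A)\ne0$ and $\langle X_{g_2},A'\rangle\ne0$.

By the Bruhat decomposition, $g_2=g_1t\prod_{i=1}^lu_{\beta_i}(x_i)$ with $t\in T(k)$ and $l$ bounded in terms of the root system. Put $g(s)=g_1t\prod u_{\beta_i}(sx_i)$ for $s\in\Fp$. Then $\lambda_{g(s)}(A)$ and $\langle X_{g(s)},A'\rangle$ are polynomials in $s$ of degree at most $3l$, nonzero at $s=0$ and $s=1$ respectively. For $p>6l$ some $s$ is a root of neither.
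\end{proof}

\subsection{The case $\ell\ne p$}
For the rest of this section $G$ is general.

\begin{lemma}\label{notp}
If $v\nmid p$, every lift $\rho_v\colon\Gamma_v\to G(\cO)$ lies in a smooth family of dimension $\dim G$.
\end{lemma}

\begin{proof}
Let $\cD$ consist of the lifts whose restriction to $I_v$ is $\wh G$-conjugate to that of $\rho_v$. Let $C\subset\wh G$ be the centralizer of $\rho_v(I_v)$. Generate $\Gamma_v$ by a Frobenius element $\sigma$ and finitely many $\gamma_i\in I_v$, enough of them that the $\rho_v(\gamma_i)$ have centralizer $C$. The $\wh G$-orbit of $(\rho_v(\gamma_i))_i$ is a compact submanifold isomorphic to $\wh G/C$. Since $\Gamma_v=I_v\rtimes\wh\Z$, the set $\cD$ is a locally trivial bundle over this orbit with fibre $\rho_v(\sigma)C$.
\end{proof}

\subsection{The case $\ell=p$}
Let $v\mid p$, and let $\rho_v\colon\Gamma_v\to G(\cO)$ be potentially crystalline with regular Hodge--Tate cocharacters. The potentially crystalline lifts with the same inertial and Hodge types as $\rho_v$ form a regular closed subscheme of the generic fibre of the framed lifting ring, of pure dimension
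\begin{equation}\label{dimp}
\dim G+[F_v:\Q_p]\dim\Flag_G .
\end{equation}
This is \cite[Theorem 3.3.8]{Kis} for $\mathrm{GL}_n$; for general, possibly disconnected, $G$ see \cite{Bal} and \cite[\S3.3]{BG}. The references enlarge $E$, but the subscheme descends because $\rho_v$ is defined over $E$. By the Jacobian criterion its $E$-points form a smooth family of dimension \eqref{dimp}, for any choice of generators. We denote it by $\cD(\rho_v)$.

The next lemma is needed only to deduce Theorem \ref{main} from Theorem \ref{general}. The change of weights in its proof is there because Theorem \ref{main} does not assume that the Fontaine--Laffaille weights are compatible with a global geometric multiplier.

\begin{lemma}\label{atp}
Under hypothesis (3) of Theorem \ref{main}, $\br|_{\Gamma_v}$ has a potentially crystalline lift to $G^0(\cO)$ with regular Hodge--Tate cocharacters whose projection to $G^0/G^{\der}$ is the Teichm\"uller lift.
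\end{lemma}

\begin{proof}
If $W$ is crystalline with all weights at least $2$, then $H^1_f(W)=H^1(W)$, since both have dimension $[F_v:\Q_p]\dim W$ \cite[Corollary 3.8.4]{BK}. The same holds over finite extensions of $F_v$. Hence:
\begin{itemize}
\item[$(*)$] an extension of potentially crystalline representations is potentially crystalline if each weight of the subobject exceeds each weight of the quotient by at least $2$.
\end{itemize}

\emph{The trivial and ordinary cases.} The first is an instance of the second, since $\zeta_p\notin F_v$. Let $\bar\chi$ be the projection of $\br|_{\Gamma_v}$ to the torus quotient of $B$, let $[\bar\chi]$ be its Teichm\"uller lift, and let $\delta$ be the sum of the positive coroots. We lift $\br|_{\Gamma_v}$ to $B(\cO)$ step by step, with torus part $[\bar\chi]\cdot(\delta\circ\kappa^{p-1})$. The obstructions lie in $H^2(\Gamma_v,\mathfrak n_k)$, where $\mathfrak n$ is the Lie algebra of the unipotent radical of $B$. This group is dual to $H^0(\Gamma_v,(\Lie G/\Lie B)_k(1))=0$. The lift is potentially crystalline by $(*)$, applied to the $\delta$-weight filtration of a faithful representation.

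\emph{The Fontaine--Laffaille case.} Here $F_v/\Q_p$ is unramified. Once its filtration is split, a Fontaine--Laffaille module over $R=k$ or $\cO$ is a graded free $\cO_{F_v}\otimes R$-module $D=\bigoplus D^j$ with a semilinear automorphism $g$, where $\varphi^i=p^{j-i}g$ on $D^j$ for $j\ge i$. In the stated ranges the functor to Galois representations is exact and fully faithful, has image closed under subquotients, and respects unramified base change, extension of coefficients and, for $\mathrm{GSp}_s$ and $\mathrm{GO}_s$, perfect pairings. For $R=\cO$ it produces crystalline lattices (\cite{FL}, \cite[\S2.4.1]{CHT}, \cite[\S4]{Boo}).

Let $\bar\theta$ be a component of $\br|_{\Gamma_v}$, with module $\bar D$. Choose a maximal $\bar\theta$-stable flag, self-dual if there is a pairing. Lift its stabilizer to a parabolic subgroup $P=P_0\ltimes U$ over $\cO$. Let $\delta$ be a central cocharacter of $P_0$ whose weights on the graded pieces strictly decrease from subobject to quotient. These pieces are semisimple; for a middle piece this holds because it has no nonzero stable isotropic subspace. So they are tame. After an unramified base change and an extension of $k$, the graded module $\gr\bar D$ of the flag is therefore a direct sum of objects of rank one. The weights are distinct, so this decomposition is unique. It thus descends to a splitting of the filtration of $\gr\bar D$ into lines, which respects the pairing and for which $g$ is monomial. Lift this splitting to $\bar D$, compatibly with flag and pairing. Then $g$ is a flag-preserving matrix with monomial Levi part, and is a similitude if there is a pairing. Lifting $g$ to a matrix of the same kind gives a crystalline lift $\theta\colon\Gamma_v\to P(\cO)$ with distinct weights. Its Levi part $\theta_0$ is a sum of characters over an unramified extension of $F_v$.

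We now change the weights. Rescaling $g$ on the graded pieces twists $\theta_0$ by $\delta\circ\chi$ for infinitely many unramified characters $\chi$. So by local duality we may assume $H^2(\Gamma_v,\Lie U_E)=0$. The map from the generic fibre of the space of $P$-valued lifts to that of $P_0$-valued lifts is then smooth at $\theta$. Hence every $P_0(\cO)$-valued lift near $\theta_0$ comes from a $P(\cO)$-valued lift of $\bar\theta$. Define $\theta_0^{(a)}$ by keeping the value of $\theta_0$ on a Frobenius element and raising the pro-$p$ part of the abelian group $\theta_0(I_v)$ to the power $a$. Let $n$ be the degree of $Z^0\to G^0/G^{\der}$, which is prime to $p$. Choose positive multiples $a,b$ of $n$ that are $p$-adically close to $1$ and $0$ respectively, with $b/a$ large. Then $\theta_0^{(a)}\cdot(\delta\circ\kappa^{(p-1)b})$ comes from a lift of $\bar\theta$. That lift is potentially crystalline by $(*)$, and its Hodge--Tate cocharacters are regular and divisible by $n$.

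Let $\theta'\colon\Gamma_v\to G^0(\cO)$ be the product of these lifts. There is a unique character $\xi\colon\Gamma_v\to\wh{Z^0}$ such that $\xi\theta'\bmod G^{\der}$ is the Teichm\"uller lift. By the divisibility, $\xi$ is Hodge--Tate, hence potentially crystalline. So $\xi\theta'$ is the required lift.
\end{proof}

\section{Modifying the mod $\vpi^n$ lifts}\label{doubling}

Assumption \ref{adjoint} is in force. Fix $q\ne1$ in $\kappa(\Gamma_K)\cap(1+p\Z_p)$. Using Lemma \ref{position}, fix $g_1,\dots,g_d\in G(\cO)$ such that the vectors $X_j=X_{g_j}$ span $\bg$ over $\Fp$. Classes in $H^1(\Gamma,\bg)$ and $H^1(\Gamma,\bg^*)$ restrict to homomorphisms on $\Gamma_{K(\mu_p)}$, so they can be evaluated there.

The next two statements concern the following data:
\begin{itemize}
\item a finite set of primes $\Sigma\supset S$, and classes $z_v\in H^1(\Gamma_v,\bg)$ for $v\in\Sigma$;
\item a finite $p$-extension $\Omega/K$, Galois over $F$;
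\item elements $\gamma_1,\dots,\gamma_d\in\Gamma_K$ with $\kappa(\gamma_j)=q$.
\end{itemize}
By a \emph{$j$-prime} we mean a trivial prime $v\notin\Sigma$ of type $q$, unramified in $\Omega$, with $\sigma_v|_\Omega=\gamma_j|_\Omega$.

\begin{lemma}\label{interp}
There are distinct primes $v_1,\dots,v_d$, with $v_j$ a $j$-prime, and a class $h\in H^1(\Gamma,\bg)$ unramified outside $\Sigma\cup\{v_1,\dots,v_d\}$, such that $h|_{\Gamma_v}=z_v$ for $v\in\Sigma$ and $h(\tau_{v_j})=X_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $\Delta=\Gamma_{\Omega(\mu_{p^\infty})}$ and $\Psi=H^1(\Gamma_{F,\Sigma},\bg^*)$, a finite group. Consider the homomorphism
\[
\Delta^d\to\Hom(\Psi,\Q_p/\Z_p),\qquad(x_j)\mapsto\Big(\psi\mapsto\sum_j\langle X_j,\psi(x_j)\rangle\Big).
\]
A class $\psi$ killed by its image vanishes on $\Delta$, because the $X_j$ span $\bg$. Then $\psi=0$ by Lemma \ref{sah}. So the homomorphism is surjective, and we can choose $(x_j)$ with
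\[
\sum_{v\in\Sigma}\langle z_v,\psi\rangle_v+\sum_j\langle X_j,\psi(\gamma_jx_j)\rangle=0\qquad\text{for all }\psi\in\Psi.
\]
Choose $v_j$ with $\sigma_{v_j}$ close to $\gamma_jx_j$. Apply \eqref{PT} with $L_v=0$ on $\Sigma$ and $L_v$ unramified elsewhere, so that $\Sel^*=\Psi$. By \eqref{pairing}, the displayed equation is exactly the condition for $h$ to exist.
\end{proof}

The lemma says nothing about the values $h(\sigma_{v_j})$. But $d$ does not depend on the data, so these values range over a fixed finite set.

\begin{prop}\label{double}
Let $A_1,\dots,A_d\in\bg$. There are $2d$ distinct primes, consisting of $j$-primes $v_j,v_j'$ for each $j$, and a class $h\in H^1(\Gamma,\bg)$ unramified outside these primes and $\Sigma$, such that $h|_{\Gamma_v}=z_v$ for $v\in\Sigma$ and
\[
h(\sigma_v)=A_j,\quad h(\tau_v)=X_j\qquad\text{for }v\in\{v_j,v_j'\}.
\]
\end{prop}

\begin{proof}
We construct classes $h_1,h_2,\dots$ as in Lemma \ref{interp} for the local classes $z_v/2$, with disjoint sets of primes $\{v_{n,j}\}_j$. Write $\sigma_{n,j},\tau_{n,j}$ for the elements attached to $v_{n,j}$, and put $a_{n,j}=h_n(\sigma_{n,j})$. We require
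\begin{equation}\label{cross}
h_n(\sigma_{i,j})=h_i(\sigma_{n,j})=A_j-a_{i,j}\qquad\text{for all }i<n\text{ and all }j.
\end{equation}

Suppose $h_1,\dots,h_{n-1}$ are constructed. The element $\tau_{i,l}$ acts trivially on $\Omega(\mu_{p^\infty})$. It is sent to $X_l$ by $h_i$, and to $0$ by the other classes. Multiplying each $\gamma_j$ by a word in the $\tau_{i,l}$, we may therefore assume $h_i(\gamma_j)=A_j-a_{i,j}$ for all $i<n$. Enlarge $\Omega$ by the fields cut out by the $h_i|_{\Gamma_K}$. Enlarge $\Sigma$ by the $v_{i,j}$, and prescribe at $v_{i,j}$ the unramified class $\sigma_{i,j}\mapsto A_j-a_{i,j}$. Lemma \ref{interp}, applied to these data, gives $h_n$ satisfying \eqref{cross}.

Since $\bg^d$ is finite, there are $i<n$ with $a_{i,j}=a_{n,j}$ for all $j$. By \eqref{cross}, the class $h=h_i+h_n$ and the primes $v_{i,j},v_{n,j}$ have the required properties.
\end{proof}

Suppose now that a smooth family $\cD_v$ of lifts of $\br|_{\Gamma_v}$ is given for each $v\in S$.

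\begin{defn}
An \emph{auxiliary set} is a finite set $Q$ of trivial primes, each equipped with a conjugate $\cD_v$ of the family attached to its type in \S\ref{trivial}. A lift $\rho_n\colon\Gamma\to G(\cO/\vpi^n)$ of $\br$ is \emph{$Q$-admissible} if it is unramified outside $S\cup Q$ and, for each $v\in S\cup Q$, its restriction to $\Gamma_v$ is the reduction of a member of $\cD_v$. It is \emph{full} if $\rho_n(J_S)=\wh G/\wh G_n$.
\end{defn}

An admissible $\rho_n$ lifts mod $\vpi^{n+1}$ at every place, and so lifts globally by Lemma \ref{sah}. If $\rho_n$ is full, then, since $\kappa(J_S)=1$,
\begin{equation}\label{full}
(\rho_n,\kappa)(\Gamma_K)=\wh G/\wh G_n\times\kappa(\Gamma_K).
\end{equation}

\begin{prop}\label{finite}
For every $n$ there are an auxiliary set $Q$ of primes of type $q$ and a full $Q$-admissible lift $\rho_n$.
\end{prop}

\begin{proof}
Start with $\rho_1=\br$ and $Q=\emptyset$. Given $\rho_n$ and $Q$, choose a lift $\rho'$ mod $\vpi^{n+1}$. Let $\Omega$ be the field it cuts out, and let $\Sigma\supset S\cup Q$ contain its ramified primes. Choose cocycles $z_v$ such that $(1+\vpi^nz_v)\rho'|_{\Gamma_v}$ is the reduction of a member of $\cD_v$ for $v\in S\cup Q$, and is unramified for the other $v\in\Sigma$. Put $t_j=g_j\eta(q)g_j^{-1}$. By \eqref{full} there are $\gamma_j\in\Gamma_K$ with $\kappa(\gamma_j)=q$ and $\rho_n(\gamma_j)=t_j$. Define $A_j$ by $(1+\vpi^nA_j)\rho'(\gamma_j)=t_j$.

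Take $h$ from Proposition \ref{double} and put $\rho_{n+1}=(1+\vpi^nh)\rho'$. At $v_j$ and $v_j'$ it sends $(\sigma,\tau)$ to $g_j(\eta(q),u_\alpha(\vpi^n))g_j^{-1}$. So it is admissible once these primes are added to $Q$ with the family $g_j\cD_qg_j^{-1}$. It is full because inertia at the new primes generates $\wh G_n/\wh G_{n+1}$.
\end{proof}

\section{Auxiliary primes for lifting past $\cO/\vpi^N$}\label{aux}

We keep the setting of \S\ref{doubling}, and add the following.

\begin{assumption}\label{balanced}
$\br$ is odd. For $v\in S$, the family $\cD_v$ has dimension $\dim G$ if $v\nmid p$, and dimension \eqref{dimp} if $v\mid p$.
\end{assumption}

Let $\Pi\subset G(\cO)\times\Z_p^\times$ be the preimage of $(\br,\kappa)(\Gamma)$. It is an open subgroup, it depends only on $\br$, and it acts on $\fg$ through the first factor.

\begin{lemma}\label{bound}
There is a constant $C$ with $|H^1(\Pi,\fg/\vpi^m)|\le C\,|(\fg/\vpi^m)^\Pi|$ for all $m$.
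\end{lemma}

\begin{proof}
A cocycle $\wh G\to\fg_E$ is locally $\Q_p$-analytic, and its derivative is a coboundary by Whitehead's lemma. So it is a coboundary on an open subgroup, and hence on $\wh G$. Since also $\fg_E^{\wh G}=0$, inflation--restriction gives $H^1(\Pi,\fg_E)=0$. Thus $Z^1(\Pi,\fg)$ has rank at most $\dim G$.

The group $\Pi$ is topologically finitely generated, so the augmentation ideal $I$ of $\cO[[\Pi]]$ is finitely generated. The module of coinvariants $Y=(I\otimes\fg^\vee)_\Pi$ is then finitely generated over $\cO$, and $Z^1(\Pi,\fg\otimes R)=\Hom_\cO(Y,R)$ for $R=\cO$ or $\cO/\vpi^m$. So $Y$ has rank at most $\dim G$, and $|Z^1(\Pi,\fg/\vpi^m)|\le|Y_{\mathrm{tors}}|\,|\fg/\vpi^m|$. Divide by the number of coboundaries.
\end{proof}

We now make four choices, in this order.
\begin{enumerate}
\item Choose $m$ with $|k|^m>C$.
\item Choose a power $q'\ne1$ of $q$ with $q'\equiv1\bmod\vpi^m$.
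\item Choose $n_0\ge m$ so that Lemma \ref{linear} holds for the $\cD_v$ with $v\in S$ and for all conjugates of $\cD_q$ and $\cD_{q'}$. These are finitely many families. Require also that $\wh G_{n_0}$ lie in the Frattini subgroup of $\wh G$, which is open.
\item Put $N=n_0+m$, and take $Q$ and a full $Q$-admissible $\rho_N$ from Proposition \ref{finite}.
\end{enumerate}

Let $M=\fg/\vpi^m$, with $\Gamma$ acting through $\rho_N$. For $v\in S\cup Q$ let $Z_v\subset Z^1(\Gamma_v,M)$ be the module that Lemma \ref{linear} attaches to the members of $\cD_v$ congruent to $\rho_N$ mod $\vpi^{n_0}$. Let $L_v$ be its image in $H^1(\Gamma_v,M)$. At all other primes let $L_v$ be the unramified subgroup. Write $\Sel_Q$ and $\Sel_Q^*$ for the resulting $\cO$-modules.

Since $Z_v$ contains the coboundaries, $|L_v|/|M^{\Gamma_v}|=|k|^{m(\dim\cD_v-\dim G)}$ for $v\in S\cup Q$. By oddness, $|M^{\Gamma_v}|=|k|^{m\dim\Flag_G}$ for $v\mid\infty$. So the local terms in \eqref{GW} cancel, and Lemma \ref{sah} gives
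\begin{equation}\label{count}
|\Sel_Q|=|M^\Gamma|\,|\Sel_Q^*|.
\end{equation}
Identify $\bg$ with $\vpi^{m-1}M$, and write $\psi\mapsto\bar\psi$ for the map on cohomology induced by the dual surjection $M^*\to\bg^*=M^*/\vpi$.

\begin{prop}\label{kill}
One can add primes of type $q'$ to $Q$ so that $\rho_N$ remains $Q$-admissible and $\bar\psi=0$ for every $\psi\in\Sel_Q^*$.
\end{prop}

\begin{proof}
Among all such enlargements for which $\rho_N$ is admissible, take one that minimizes $|\Sel_Q|$. Suppose that $\psi\in\Sel_Q^*$ has $\bar\psi\ne0$. Put $\Delta=\ker(\rho_N,\kappa)$.

By Lemma \ref{sah}, $\bar\psi(\Delta)\ne0$. As $M^*$ is free over $\cO/\vpi^m$, it follows that $\vpi^{m-1}\psi\ne0$, so $|\Sel_Q^*|\ge|k|^m$. By \eqref{full}, $\Gamma/\Delta$ is a quotient of $\Pi$. Hence \eqref{count} and Lemma \ref{bound} give
\[
|\Sel_Q|\ge|k|^m|M^\Gamma|>|H^1(\Pi,M)|\ge|H^1(\Gamma/\Delta,M)|.
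\]
So some $\phi\in\Sel_Q$ is nonzero on $\Delta$. After multiplying $\phi$ by a power of $\vpi$, we have $0\ne\phi(\Delta)\subset\bg$.

By Lemma \ref{position} there is a $g$ such that the homomorphisms $\lambda_g\circ\phi$ and $\langle X_g,\bar\psi(\cdot)\rangle$ are both nonzero on $\Delta$. By \eqref{full} there is $\gamma\in\Gamma_K$ with $\kappa(\gamma)=q'$ and $\rho_N(\gamma)=g\eta(q')g^{-1}$. It acts trivially on $M$ and $M^*$. Each of the two homomorphisms vanishes on a proportion at most $1/p$ of the coset $\gamma\Delta$. Since $2/p<1$, we may assume that neither vanishes at $\gamma$.

Choose a trivial prime $v\notin Q$ of type $q'$ with $\sigma_v$ close to $\gamma$, and equip it with $g\cD_{q'}g^{-1}$. Then $\rho_N$ is $(Q\cup\{v\})$-admissible. By Lemma \ref{steinberg}, the new local condition is
\[
L_v=\{c:\lambda_g(c(\sigma_v))=0,\ c(\tau_v)\in\cO X_g\}.
\]
If some $c\in\Sel_{Q\cup\{v\}}$ were ramified at $v$, we could scale it so that $c(\tau_v)=\vpi^{m-1}X_g$. Then \eqref{pairing} would give
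\[
0=\sum_w\langle c,\psi\rangle_w=\langle c,\psi\rangle_v=\langle X_g,\bar\psi(\sigma_v)\rangle\ne0.
\]
So $\Sel_{Q\cup\{v\}}\subset\Sel_Q$. The inclusion is strict because $\lambda_g(\phi(\sigma_v))\ne0$. This contradicts minimality.
\end{proof}

\section{Some group theory: cyclic quotients of irreducible subgroups}

The following statement is \cite[Lemma 6.6]{FKP18}. We give a shorter proof, which also starts from the theorem of Larsen and Pink.

\begin{lemma}\label{cyclic}
Let $H$ be an adjoint group of dimension $d$ over $\bar k$, with Weyl group $W$. Let $\Theta\subset H(\bar k)$ be a finite subgroup lying in no proper parabolic subgroup. Then the order of any cyclic quotient $\chi(\Theta)$ of $\Theta$ is bounded in terms of $d$ and $|W|$.
\end{lemma}

\begin{proof}
The group $\Theta$ acts faithfully on $\Lie H$. By \cite[Theorem 0.2]{LP} it has normal subgroups $\Theta_3\subset\Theta_2\subset\Theta_1$ with the following properties: $[\Theta:\Theta_1]$ is at most a constant $c(d)$; the quotient $\Theta_1/\Theta_2$ is a product of nonabelian simple groups; $\Theta_2/\Theta_3$ is abelian of order prime to $p$; and $\Theta_3$ is a $p$-group. The normalizer of a nontrivial finite $p$-subgroup lies in a proper parabolic \cite[Proposition 3.1]{BT}, so $\Theta_3=1$. Also $\chi(\Theta_1)=\chi(\Theta_2)$. Let $\chi(a)$, with $a\in\Theta_2$, generate this group.

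The group $\Theta$ permutes the at most $d$ characters of $\Theta_2$ on $\Lie H$, so $a$ has $l\le d!$ conjugates. Their product $z$ is central in $\Theta$, and $\chi(z)=\chi(a)^l$. Choose a maximal torus $T$ containing $z$, and let $W_z\subset W$ be the stabilizer of $z$. The centralizer of $z$ is generated by $T$, representatives of $W_z$, and the root groups with $\beta(z)=1$ \cite[\S2.2]{Hum}. The reflections in these roots lie in $W_z$. So the centralizer of $z$, and with it $\Theta$, centralizes the torus $(T^{W_z})^0$. By irreducibility this torus is trivial. The norm $t\mapsto\prod_{w\in W_z}w(t)$ maps $T$ into it, so $z^{|W_z|}=1$. Hence $|\chi(\Theta)|\le c(d)\,d!\,|W|$.
\end{proof}

\section{Completion of the argument}\label{completion}

\begin{thm}\label{core}
Under Assumptions \ref{adjoint} and \ref{balanced}, $\br$ has a finitely ramified lift $\rho\colon\Gamma\to G(\cO)$ with $\rho|_{\Gamma_v}\in\cD_v$ for all $v\in S$ and $\rho(J_S)=\wh G$.
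\end{thm}

\begin{proof}
Take $\rho_N$ and $Q$ from Proposition \ref{kill}. Suppose that $n\ge N$ and that $\rho_n$ is $Q$-admissible and congruent to $\rho_N$ mod $\vpi^{n_0}$. Put $n'=n+1-m>n_0$. We construct a $Q$-admissible $\rho_{n+1}$ congruent to $\rho_n$ mod $\vpi^{n'}$.

Choose a lift $\rho'$ of $\rho_n$ mod $\vpi^{n+1}$. Choose cocycles $z_v\in Z^1(\Gamma_v,\bg)$, almost all zero, such that $\rho_v'=(1+\vpi^nz_v)\rho'|_{\Gamma_v}$ is the reduction of a member of $\cD_v$ for $v\in S\cup Q$, and is unramified for all other $v$. For $\psi\in\Sel_Q^*$ we have
\[
\sum_v\langle\vpi^{m-1}z_v,\psi\rangle_v=\sum_v\langle z_v,\bar\psi\rangle_v=0.
\]
By \eqref{PT} there is $h\in Z^1(\Gamma,M)$ such that each $c_v=h|_{\Gamma_v}-\vpi^{m-1}z_v$ has its class in $L_v$. Put $\rho_{n+1}=(1+\vpi^{n'}h)\rho'$. Its restriction to $\Gamma_v$ is $(1+\vpi^{n'}c_v)\rho_v'$. This is unramified for $v\notin S\cup Q$. For $v\in S\cup Q$ we have $c_v\in Z_v$, so it is the reduction of a member of $\cD_v$ by Lemma \ref{linear}.

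The $\rho_n$ converge to a lift $\rho$ unramified outside $S\cup Q$. The $\cD_v$ are compact, so $\rho|_{\Gamma_v}\in\cD_v$. The closed subgroup $\rho(J_S)\subset\wh G$ surjects onto $\wh G/\wh G_{n_0}$, so it equals $\wh G$ by the choice of $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Discard the components of $G$ that do not meet the image of $\br$. Write the adjoint group of $G^0$ as $\prod_iH_i$, where each $H_i$ is the product of one $\Gamma$-orbit of simple factors, and put $G_i=\Aut(H_i)$. For large $p$ the map
\[
G\to G/G^{\der}\times\prod_iG_i
\]
is an isomorphism on Lie algebras, hence \'etale. So a lift of $\br$, local or global, is the same as a lift of $\br\bmod G^{\der}$ together with a lift of each component $\br_i\colon\Gamma\to G_i(k)$. Likewise $\wh{G^{\der}}=\prod_i\wh{G_i}$.

Each $\br_i$ satisfies Assumption \ref{adjoint}. It is also odd. Indeed, the fixed group of an involution of $H_i$ has finitely many orbits on $\Flag_{G_i}$ \cite{Spr}, so has dimension at least $\dim\Flag_{G_i}$. Oddness of $\br$ forces equality for every $i$.

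For $v\in S$ prime to $p$, hypothesis (4) and Lemma \ref{notp} give a smooth family $\cD_{v,i}$ of lifts of $\br_i|_{\Gamma_v}$. For $v\mid p$, let $\rho_{v,i}$ be the components of $\rho_v$. Then
\[
\cD(\rho_v)\subset\cD(\mu|_{\Gamma_v})\times\prod_i\cD(\rho_{v,i}).
\]
The two sides have the same dimension by \eqref{dimp}, so the inclusion is open. We can therefore choose compact open $\wh{G_i}$-stable neighbourhoods $\cD_{v,i}\subset\cD(\rho_{v,i})$ of $\rho_{v,i}$ such that $\{\mu|_{\Gamma_v}\}\times\prod_i\cD_{v,i}\subset\cD(\rho_v)$.

Apply Theorem \ref{core} to $\br_1,\br_2,\dots$ in turn, obtaining lifts $\rho^{(1)},\rho^{(2)},\dots$. For $\br_i$, use in place of $S$ its union $S_i$ with the primes ramified in the earlier lifts. At those primes $\br_i$ is unramified, so it lifts and Lemma \ref{notp} applies. The resulting lift $\rho=(\mu,(\rho^{(i)})_i)$ is finitely ramified and potentially crystalline above $p$. The subgroup $J_{S_i}\subset J_S$ is killed by $\mu$ and by the $\rho^{(j)}$ with $j<i$, and $\rho^{(i)}$ maps it onto $\wh{G_i}$. Hence $\rho(J_S)=\prod_i\wh{G_i}=\wh{G^{\der}}$.
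\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Theta$ be the image of $\Gamma_{\tF}$ in the adjoint group of $G^0$. If $\zeta_p\in K$, then $\Theta$ has a cyclic quotient of order
\[
[\tF(\zeta_p):\tF]\ge\frac{p-1}{[F:\Q]\,|\pi_0(G)|}.
\]
For $p\gg_{G,F}0$ this contradicts (2) and Lemma \ref{cyclic}. So $\zeta_p\notin K$.

The group $(G/G^{\der})(k)$ has order prime to $p$, so the reduction map from $(G/G^{\der})(\cO)$ has a homomorphic section. Let $\mu$ be the resulting lift of $\br\bmod G^{\der}$. At $v\mid p$ it is the Teichm\"uller lift, so Lemma \ref{atp} supplies $\rho_v$. Theorem \ref{general} now applies.
\end{proof}

\section{An example}

Let $p\gg_G0$, and let $\br\colon\Gamma_\Q\to G(k)$ be odd, trivial at $p$, and with image of order prime to $p$. Then $p$ splits completely in $K$, so $\zeta_p\notin K$. The image lifts to $G(W(k))$, so (4) holds, and Lemma \ref{atp} gives a lift at $p$. By Theorem \ref{general}, $\br$ has a geometric lift to $G(W(k))$ whose image contains $\wh{G^{\der}}$, whether or not $\br$ is irreducible. This covers the $F_4$-valued representations with images $A_6$ and $\mathrm{PSL}_2(\mathbb F_{13})$ of \cite[\S8.3]{FKP18}, which fail the multiplicity hypothesis of that paper but fall within the scope of \cite{FKP21}.

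\begin{thebibliography}{FKP22}

\bibitem[Bal]{Bal} S.~Balaji, \emph{$G$-valued potentially semi-stable deformation rings}, Ph.D. thesis, University of Chicago.

\bibitem[BG]{BG} R.~Bellovin and T.~Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory \textbf{13} (2019).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[Boo]{Boo} J.~Booher, \emph{Producing geometric deformations of orthogonal and symplectic Galois representations}, J. Number Theory \textbf{195} (2019); arXiv:1612.04237.

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. \textbf{12} (1971).

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

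\bibitem[FKP18]{FKP18} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Lifting irreducible Galois representations}, arXiv:1810.05803.

\bibitem[FKP21]{FKP21} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021).

\bibitem[FKP22]{FKP22} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. \textbf{228} (2022).

\bibitem[FL]{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[HR]{HR} S.~Hamblen and R.~Ramakrishna, \emph{Deformations of certain reducible Galois representations II}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Hum]{Hum} J.~Humphreys, \emph{Conjugacy classes in semisimple algebraic groups}, Amer. Math. Soc., 1995.

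\bibitem[Kis]{Kis} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[KLR]{KLR} C.~Khare, M.~Larsen and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005).

\bibitem[LP]{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Luo]{Luo} Y.~Luo, \emph{Lifting mod $p$ Galois representations over global fields}, arXiv:2612.44356.

\bibitem[Neu]{Neu} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. \textbf{53} (1979).

\bibitem[NP]{NP} S.~Nikoloski and S.~Patrikis, \emph{Lifting mod $p^n$ Galois representations}, arXiv:2610.23579.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ram]{Ram} R.~Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).

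\bibitem[Spr]{Spr} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem[Tay]{Tay} R.~Taylor, \emph{On icosahedral Artin representations II}, Amer. J. Math. \textbf{125} (2003).

\end{thebibliography}
\end{document}
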